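\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,thmtools,hyperref}

\newcommand{\defterm}[1]{\textbf{\boldmath #1}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\0}{\emptyset}
\DeclareMathOperator{\link}{link}

\numberwithin{equation}{section}
\declaretheorem[style=plain,numberwithin=section]{theorem}
\declaretheorem[style=plain,sibling=theorem]{lemma}
\declaretheorem[style=plain,sibling=theorem]{proposition}
\declaretheorem[style=definition,sibling=theorem]{definition}
\declaretheorem[style=definition,qed=$\blacktriangleleft$,sibling=theorem]{example}

\begin{document}
\title{Face numbers of matroids and pure complexes\\ are hard to recognize}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give negative answers, in the sense of computational complexity, to four classical characterization problems in face enumeration. It is NP-hard to decide whether a sequence of integers is the $h$-vector of a matroid, the $h$-vector of a broken-circuit complex, a pure $O$-sequence, or the $f$-vector of a pure simplicial complex. The first three problems are NP-complete already when $h_1=3$, and the first remains so for inputs known to be pure $O$-sequences. The fourth is NP-hard for every class of pure complexes containing the universal Hopf class of Castillo, Martin and Samper. Thus, unless $\mathrm{NP}=\mathrm{coNP}$, none of these families has a description like the one that Macaulay's theorem provides for pure shifted complexes.
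\end{abstract}
\maketitle

\section{Introduction}

Pure shifted complexes and matroid complexes behave alike in many ways, but our knowledge of their face numbers is very uneven. The $h$-vectors of the former are described exactly by Macaulay's inequalities \cite{Stanley,Kalai}. For matroids no description is known. Stanley conjectured in 1977 that their $h$-vectors are pure $O$-sequences \cite{Stanley}; see \cite{Oh} for the present state of that conjecture. Pure $O$-sequences have not been described either \cite{BMMNZ}. The same is true of the $f$-vectors of pure complexes, and of broken-circuit complexes, whose study goes back to Wilf \cite{Wilf}.

There are answers in small cases, such as corank two \cite{DKK} and pure complexes and multicomplexes of rank three \cite{CKK}. The general problems are often called hopeless. The usual reasons are that a solution would decide the existence of designs such as projective planes \cite{MNZ}, \cite[Ch.~8]{Ziegler}, and that natural regularity properties fail \cite{PZ}. These reasons do not exclude a simple criterion that is merely difficult to prove.

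Castillo, Martin and Samper \cite{CMS} placed pure shifted, matroid and broken-circuit complexes inside one class $\UU$ of pure ordered complexes, the universal Hopf class. Stanley's conjecture is among the motivations given in the full version of their work \cite{CMSfull}. The goal of this paper is to determine whether the numerical theory of shifted complexes can be extended to the other members of this family. Following Nevo's approach to polytopes \cite{Nevo}, we measure a characterization problem by its computational complexity.

Our first main result (Theorem~\ref{thm:matroid}) is that recognizing the face numbers of matroid complexes, or of broken-circuit complexes, is NP-complete already in corank three. For matroid complexes this remains true when the input is known to be a pure $O$-sequence. The second (Theorem~\ref{thm:O}) is that recognizing pure $O$-sequences in three variables is itself NP-complete. The third (Theorem~\ref{thm:pure}) is that recognizing $f$-vectors is NP-hard for $\UU$, for the class of all pure complexes, and for every class in between.

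Consequently, unless $\mathrm{NP}=\mathrm{coNP}$, no list of necessary conditions for any of these families is sufficient, provided that a violated condition can be certified in polynomial time. The list may be infinite and the conditions may be nonlinear or arithmetic. We neither prove nor refute Stanley's conjecture. Our theorems show that, if true, it compares two sets that are both hard to recognize, and that the gap between them is hard as well. The dimension is part of the input throughout, and we make no claim about graphic matroids.

The three proofs follow one plan. After a change of variable, the face numbers record the sizes of certain pieces of the object, but not how the pieces are joined. We choose sizes for which joining the pieces is a hard matching problem. The main task is then to show that \emph{every} object with these face numbers consists of the intended pieces. Matroids with large series classes were used to study $h$-vectors in \cite{CV,CKV}; other borrowed ideas are credited where they appear.

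\section{Background and notation}

Sequences are given entry by entry in binary, and hardness refers to polynomial-time many-one reductions. For the facts about matroids used below, see \cite{Bjorner,BO}.

\subsection{Ordered complexes and face numbers}

For a simplicial complex $\Sigma$, let $f_j$ be the number of faces with $j$ vertices, and let $d$ be the largest size of a face. The \defterm{$f$-vector} is $(f_0,\dots,f_d)$. The \defterm{$h$-vector} is defined by
\[\sum_j f_j(s-1)^{d-j}=\sum_i h_is^{d-i}.\]
Each is computable from the other in polynomial time, and $h_1=f_1-d$. The complex is \defterm{pure} if every facet has size $d$.

Suppose that the ground set of $\Sigma$ is linearly ordered. For an initial segment $S$, write $\Sigma|S$ for the induced subcomplex, and $\Sigma/S$ for the link in $\Sigma$ of the lexicographically first facet of $\Sigma|S$. As in \cite{CMS}, we call $\Sigma$ \defterm{order-decomposable} if it has a single facet, or if it is pure and both $\Sigma|S$ and $\Sigma/S$ are order-decomposable for every nonempty proper initial segment $S$. These complexes form the class $\UU$, which includes all ordered matroid complexes.

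\subsection{Matroids of rank three}

Let $M$ be a matroid of rank $d$ with dual $N$, and let $T_N$ be the Tutte polynomial of $N$. Then
\begin{equation}\label{eq:tutte}
\sum_j f_j(s-1)^{d-j}=
\begin{cases}
T_N(1,s)&\text{for the independence complex of }M,\\
T_N(0,s)&\text{for a broken-circuit complex of }M.
\end{cases}
\end{equation}
In the second case $M$ is assumed loopless, and the $f_j$ are the absolute values of the coefficients of its characteristic polynomial. Deleting loops does not change the first $f$-vector, and simplifying $M$ does not change the second. In either case we may therefore assume that $M$ has exactly $f_1$ elements, so that $N$ has rank $h_1$.

Put $q=(x-1)(s-1)$. Crapo's coboundary formula states that
\begin{equation}\label{eq:crapo}
(s-1)^{\operatorname{rank}N}\,T_N(x,s)=\sum_{F}\chi_{N/F}(q)\,s^{|F|},
\end{equation}
where $F$ ranges over the flats of $N$ and $\chi$ is the characteristic polynomial. Flats of ranks one and two are called \defterm{points} and \defterm{lines}. Suppose that $N$ has rank three, $D$ elements, $\lambda$ loops and $n$ points. Let $\delta(p)\ge2$ be the number of lines through the point $p$, let $n_\ell$ be the number of points on the line $\ell$, and set $\mu=\sum_\ell(n_\ell-1)-n+1$. Then \eqref{eq:crapo} reads
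\begin{equation}\label{eq:V}
\begin{gathered}
(s-1)^3\,T_N(x,s)=s^D+(q-1)V_N,\quad\text{where}\\
V_N=\sum_\ell s^{|\ell|}+\sum_p\bigl(q+1-\delta(p)\bigr)s^{|p|}+s^\lambda\bigl(q^2-(n-1)q+\mu\bigr).
\end{gathered}
\end{equation}

\subsection{Multicomplexes}\label{sec:multi}

A \defterm{multicomplex} $\OO$ is a finite nonempty set of monomials closed under taking divisors. Its maximal elements are its \defterm{corners}, and it is \defterm{pure} if all corners have the same degree $d$. In that case the sequence $(h_0,\dots,h_d)$ counting its monomials by degree is a \defterm{pure $O$-sequence}. If all degrees in $\OO$ are at most $e$, we write
\[H_e(\OO)=\sum_{u\in\OO}s^{e-\deg u}.\]

Let $\OO$ be a multicomplex in two variables $Y,Z$, with corners $Y^{i_k}Z^{j_k}$ for $1\le k\le p$, where $i_1<\dots<i_p$. Set
\[l_k=i_k+1,\qquad r_k=e+1-j_k,\qquad l_0=0,\qquad l_{p+1}=r_{p+1}=e+2.\]
Thus $r_k-l_k$ is $e$ minus the degree of the $k$th corner. The positive integers $r_{k+1}-l_k$, for $0\le k\le p$, are the \defterm{gaps} of $\OO$ with respect to $e$.

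\begin{lemma}\label{lem:stairs}
With this notation,
\[(1-s)^2H_e(\OO)=\sum_{k=1}^p s^{r_k-l_k}-\sum_{k=0}^p s^{r_{k+1}-l_k}+s^{e+2}.\]
\end{lemma}

\begin{proof}
Cut $\OO$ into the rectangles $\{Y^iZ^j:\ l_{k-1}\le i<l_k,\ j\le j_k\}$. The $k$th rectangle contributes
\[s^{r_k-l_k}(1-s^{l_k-l_{k-1}})(1-s^{e+2-r_k})=s^{r_k-l_k}-s^{r_k-l_{k-1}}-s^{e+2-l_k}+s^{e+2-l_{k-1}},\]
and the last two terms telescope.
\end{proof}

\begin{example}
Let $\OO$ have corners $YZ$ and $Y^3$, and let $e=3$. The gaps are $3,2,1$, and the lemma gives $(1-s)^2(1+2s+2s^2+s^3)=(s+1)-(s^3+s^2+s)+s^5$. The gap $1$ cancels against the corner $YZ$. So the degree sequence does not determine the gaps, and we will have to control such cancellation.
\end{example}

Let $c_1,\dots,c_k$ be positive integers with sum $S$, where $k\ge2$. We write $\OO(c_1,\dots,c_k)$ for the pure multicomplex with corners $Y^{P-1}Z^{S-P-1}$, where $P$ ranges over the \defterm{breakpoints} $c_1+\dots+c_i$ with $1\le i<k$. Its gaps are the $c_i$, so
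\begin{equation}\label{eq:ranktwo}
(1-s)^2H_{S-2}\bigl(\OO(c_1,\dots,c_k)\bigr)=k-1-\sum_i s^{c_i}+s^S.
\end{equation}
By \eqref{eq:crapo}, this is also $(1-s)^2T_N(1,s)$ for the loopless rank-two matroid $N$ whose points have sizes $c_i$. When $h_1=2$, pure $O$-sequences and $h$-vectors of coloopless matroids therefore coincide, and \eqref{eq:ranktwo} recognizes them in polynomial time.

\section{Sum systems}

In this section we describe the problem from which all our reductions start.

\begin{definition}
A \defterm{sum system} consists of pairwise disjoint sets $A,B,T$ of positive integers, each of size $m\ge3$, with the following properties.
\begin{enumerate}
\item[(S1)] The sum of $A\cup B$ equals the sum of $T$. We denote this number by $\sigma$.
\item[(S2)] If an element of $A\cup B\cup T$ is a sum of two or more elements of that set, then the equation has the form $t=a+b$ with $t\in T$, $a\in A$ and $b\in B$.
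\end{enumerate}
A \defterm{solution} is a partition of $A\cup B\cup T$ into triples $\{a,b,t\}$ with $a+b=t$.
\end{definition}

The next statement is essentially due to Hulett, Will and Woeginger \cite{HWW}. We include the short derivation.

\begin{proposition}\label{prop:sum}
It is NP-hard to decide whether a sum system has a solution, even when its elements are written in unary.
\end{proposition}

\begin{proof}
It is NP-complete to decide whether the edges of a tripartite graph can be partitioned into triangles \cite{Colbourn}. Add three disjoint triangles to such a graph. Label each of the three parts injectively by integers in $[1,R/2]$, where $R$ is twice the number of vertices. To an edge $ij$ between the first two parts, an edge $jk$ between the last two, and an edge $ik$ between the first and last, assign respectively
\[a_{ij}=30R^3+R^2i+Rj,\qquad b_{jk}=40R^3-Rj+k,\qquad t_{ik}=70R^3+R^2i+k.\]
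These numbers are distinct, and each is within $R^3$ of its first summand. This gives (S2). The equation $a_{ij}+b_{j'k}=t_{i'k'}$ holds exactly when $(i,j,k)=(i',j',k')$, so solutions correspond to partitions into triangles.

If the three sets have different sizes, or if (S1) fails, then the graph has no such partition. We then use instead a $9$-cycle that winds three times through the parts, which gives a sum system with no solution.
\end{proof}

From now on we fix a sum system. Every construction below takes time polynomial in $\sigma$.

\section{Matroid and broken-circuit complexes}

\begin{theorem}\label{thm:matroid}
Given a sequence $(1,3,h_2,\dots,h_d)$, it is NP-complete to decide whether it is the $h$-vector of
\begin{enumerate}
\item[(a)] the independence complex of a matroid;
\item[(b)] a broken-circuit complex of a matroid.
\end{enumerate}
Both problems remain NP-hard for every class of matroids containing those of corank three that are representable over $\Qq$. Problem~(a) remains NP-hard when the input comes with a pure multicomplex having that degree sequence.
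\end{theorem}

By (b), recognizing characteristic polynomials of matroids is NP-hard as well.

The sequences are constructed as follows. Let $P=\{0,\sigma\}\cup A\cup B$, a set of size $n=2m+2$. For $p\in P$ put $\omega_p=6\sigma+2p$. These are distinct even integers in $[6\sigma,8\sigma]$. Let $D$ be their sum and let $d=D-3$. Let $U$ be the loopless rank-three matroid whose points have sizes $\omega_p$, with no three points on a line. The polynomial
\[\Theta(s)=m-\sum_{p\in A\cup B}s^{\omega_p}+\sum_{t\in T}s^{12\sigma+2t}\]
is divisible by $(s-1)^2$, by (S1). Hence there is a polynomial $F(x,s)$ with
\begin{equation}\label{eq:F}
(s-1)^3F(x,s)=s^D+(q-1)V,\qquad V=V_U+(s^{\omega_0}-1)\Theta(s).
\end{equation}
Our sequence is defined by $\sum_ih_is^{d-i}=F(x,s)$, with $x=1$ for (a) and $x=0$ for (b). In both cases $(q-1)V$ has degree at most $20\sigma<D-1$ in $s$, so $h_0=1$ and $h_1=3$.

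\begin{proposition}\label{prop:matroid}
If the sum system has a solution, then $F=T_N$ for a rank-three matroid $N$ on $D$ elements that is representable over $\Qq$. Conversely, suppose that $F(x,s)=T_N(x,s)$ for some $x\in\{0,1\}$ and some rank-three matroid $N$ on $D$ elements. Then the sum system has a solution.
\end{proposition}

\begin{proof}
Given a solution, modify $U$ by making the points $0,a,b$ collinear for each triple $\{a,b,t\}$. The result $N$ is represented by generic points on $m$ concurrent lines in the rational plane, their common point, and one further generic point. Each new line replaces three two-point lines. It also lowers $\delta(0),\delta(a),\delta(b)$ and $\mu$ by one. By \eqref{eq:V}, it therefore adds
\[(s^{\omega_0}-1)(s^{\omega_a}-1)(s^{\omega_b}-1)\]
to $V_U$. These terms sum to $(s^{\omega_0}-1)\Theta(s)$, so $T_N=F$.

For the converse put $\varepsilon=1-x$. After substituting $q=\varepsilon(1-s)$, we have $V_N=V$ as polynomials in $s$. A point $p$ of $N$ contributes
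\[-(\delta(p)-1-\varepsilon)s^{|p|}-\varepsilon s^{|p|+1}\]
to $V_N$, and there are no other negative contributions in degrees above two. The constant term of $V$ is $\binom{n-1}2-m-\varepsilon(n-2)>0$, so $N$ has no loops.

We first recover the points. The coefficient of $s^{\omega_p}$ in $V$ is $-(\delta_p-1-\varepsilon)$, where
\[\delta_0=m+1,\qquad \delta_\sigma=2m+1,\qquad \delta_p=2m\quad\text{for }p\in A\cup B.\]
This coefficient is at most $-2$. So for each $p\in P$, the matroid $N$ has a point of size $\omega_p$ or $\omega_p-1$. These $n$ points are distinct and contain at least $D-n$ elements. Any other point thus has size at most $n<6\sigma-1$. If the point chosen for $p$ had size $\omega_p-1$, the coefficient of $s^{\omega_p}$ in $V_N$ would be at least $-1$. Hence the chosen points have sizes $\omega_p$, and they exhaust the ground set. We identify them with $P$. All lines have size at least $12\sigma$, so comparing the same coefficients gives $\delta(p)=\delta_p$.

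Next we recover the lines. A line has size at least $18\sigma$ exactly when it has at least three points. The terms of $V$ in these degrees are $\sum_{t\in T}s^{18\sigma+2t}$. So there are $m$ such lines, of sizes $18\sigma+2t<24\sigma$, and each has exactly three points. It follows that $p$ lies on $n-1-\delta_p$ three-point lines. Thus $0$ lies on all of them, $\sigma$ lies on none, and each element of $A\cup B$ lies on exactly one. They divide $A\cup B$ into pairs whose sums are the elements of $T$. By (S2), this is a solution.
\end{proof}

\begin{proposition}\label{prop:alwayspure}
For every sum system, $F(1,s)=H_d(\OO)$ for an explicit pure multicomplex $\OO$ of degree $d$.
\end{proposition}

\begin{proof}
We use a layered construction for $U$, of the kind in \cite{CV,CKV}, and alter its last layer. List $P$ as $p_1,\dots,p_n$, with $A\cup B$ in increasing order followed by $\sigma$ and then $0$. Put $S_k=\omega_{p_1}+\dots+\omega_{p_k}$, and list $T$ as $t_1>\dots>t_m$. Define
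\begin{align*}
\OO_k&=\OO(\omega_{p_1},\dots,\omega_{p_{k-1}})\quad\text{for }3\le k<n,\\
\OO_n&=\OO(12\sigma+2t_1,\dots,12\sigma+2t_m,\,8\sigma).
\end{align*}
Each $\OO_k$ is pure of degree $S_{k-1}-2$. The corner of $\OO_k$ with breakpoint $R$ divides the corner of $\OO_{k+1}$ with breakpoint $R'$ exactly when $R\le R'\le R+\omega_{p_k}$. Taking $R'=R$ shows that $\OO_k\subseteq\OO_{k+1}$ for $k<n-1$.

For $k=n-1$, consider a breakpoint $R=S_j$, where $j<2m$. Let $i=\lceil j/2\rceil$, and let $R'$ be the $i$th breakpoint of $\OO_n$. The chosen orderings give
\[R'\ge \frac im S_{2m}\ge S_{2i}\ge R.\]
Also $R'-R\le(12\sigma i+2\sigma)-6\sigma(2i-1)=8\sigma=\omega_\sigma$. Thus $\OO_{n-1}\subseteq\OO_n$ as well. It follows that
\[\OO=\bigcup_{k=3}^n\{X^iu:\ D-S_k\le i<D-S_{k-1},\ u\in\OO_k\}\]
is a pure multicomplex of degree $D-3$, with
\[H_d(\OO)=\sum_{k=3}^n\frac{s^{\omega_{p_k}}-1}{s-1}\,H_{S_{k-1}-2}(\OO_k).\]

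Suppose that $\OO_n$ were replaced by $\OO(\omega_{p_1},\dots,\omega_{p_{n-1}})$. By \eqref{eq:ranktwo}, the sum would then be the expansion of $T_U(1,s)$ obtained by deleting and contracting the parallel classes $p_n,\dots,p_3$ in turn. Using \eqref{eq:ranktwo} to compare the two choices of last layer gives
\[H_d(\OO)=T_U(1,s)-\frac{(s^{\omega_0}-1)\Theta(s)}{(s-1)^3}=F(1,s).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
Hardness follows from \eqref{eq:tutte} and Propositions~\ref{prop:sum}, \ref{prop:matroid} and~\ref{prop:alwayspure}. For membership in NP, a certificate is the list of bases of a rank-three matroid $N$ on $d+3$ elements. The exchange axiom can be checked, and \eqref{eq:V} evaluated, in polynomial time.
\end{proof}

\section{Pure \texorpdfstring{$O$}{O}-sequences}

\begin{theorem}\label{thm:O}
It is NP-complete to decide whether a sequence $(1,3,h_2,\dots,h_d)$ is a pure $O$-sequence. This remains true when $h_2=5$.
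\end{theorem}

Put $L=2m+3$, $D=L\sigma$ and $d=D-1$. We define the sequence by
\begin{equation}\label{eq:Otarget}
(1-s)^2\sum_ih_is^{d-i}=(2m-1)+(m-1)s-\sum_{a\in A}s^{La}-\sum_{b\in B}s^{Lb+1}-\sum_{t\in T}s^{Lt}+s^D+s^{D+1}.
\end{equation}
By (S1), the right-hand side and its derivative vanish at $s=1$, so the definition makes sense. The extreme coefficients give
\begin{equation}\label{eq:ends}
(h_0,h_1,h_2)=(1,3,5),\qquad h_d=2m-1,\qquad h_{d-1}=2h_d+m-1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:O}]
There are only $\binom{d+3}3$ monomials of degree at most $d$ in three variables, so the problem is in NP. We show that \eqref{eq:Otarget} defines a pure $O$-sequence exactly when the sum system has a solution.

Let the triples $\{a_k,b_k,t_k\}$, for $1\le k\le m$, form a solution. Put $P_k=L(t_1+\dots+t_k)$ and $Q_k=P_{k-1}+La_k$. Let $\OO_1=\OO(Lt_1,\dots,Lt_m)$, which is pure of degree $d-1$. Let $\OO_0$ be generated by $\OO_1$ and the $m$ monomials $Y^{Q_k-1}Z^{D-Q_k}$, each of degree $d$. Then $\OO=\OO_0\cup X\OO_1$ is a pure multicomplex of degree $d$.

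With respect to $e=d$, the corners of $\OO_0$ have pairs $(l,r)$ equal to
\[(Q_1,Q_1),\ (P_1,P_1+1),\ (Q_2,Q_2),\ \dots,\ (P_{m-1},P_{m-1}+1),\ (Q_m,Q_m).\]
Its gaps are thus the numbers $La_k$ and $Lb_k+1$. Applying Lemma~\ref{lem:stairs} to both summands of
\begin{equation}\label{eq:layers}
H_d(\OO)=H_d(\OO_0)+H_{d-1}(\OO_1)
\end{equation}
gives \eqref{eq:Otarget}.

Conversely, let $\OO$ be any pure multicomplex with degree sequence $h$. It uses three variables and omits exactly one quadratic monomial. If that monomial were squarefree, every element of $\OO$ would involve at most two variables. Purity would then give $h_{d-1}\le2h_d$, contrary to \eqref{eq:ends}. So we may assume that $X^2\notin\OO$, and write $\OO=\OO_0\cup X\OO_1$ for multicomplexes $\OO_1\subseteq\OO_0$ in $Y,Z$.

By purity, $\OO_1$ is pure of degree $d-1$. For each corner $u$ of $\OO_0$, either $u$ or $Xu$ is a corner of $\OO$. Hence the corners of $\OO_0$ have degree $d$ or $d-1$, and there are at most $2m-1$ of them.

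Apply Lemma~\ref{lem:stairs} to \eqref{eq:layers}. Apart from $s^D$ and $s^{D+1}$, all positive terms have degree $0$ or $1$. Therefore the gaps greater than $1$ of $\OO_0$ and $\OO_1$, taken together, are exactly the numbers $La$, $Lb+1$ and $Lt$, each occurring once. Give these gaps the \defterm{values} $a$, $b$ and $t$ respectively, and give every gap equal to $1$ the value $0$. A gap of value $v$ is then equal to $Lv$ or $Lv+1$.

It remains to compare the two layers. Let $P_1<\dots<P_c$ be the breakpoints of $\OO_1$, and put $P_0=0$ and $P_{c+1}=D$. Use the notation $l_j,r_j$ of \S\ref{sec:multi} for $\OO_0$, which has $p$ corners, say. For $1\le k\le c$, let $\kappa(k)$ be the least index $j$ with $l_j\ge P_k$. Put $\kappa(0)=0$ and $\kappa(c+1)=p+1$. Each corner of $\OO_1$ divides a corner of $\OO_0$ whose degree is larger by at most one. Consequently
\[l_{\kappa(k)}\in\{P_k,P_k+1\}\qquad\text{for }0\le k\le c+1.\]

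To the gap $P_{k+1}-P_k$ of $\OO_1$, assign the block of gaps $r_{j+1}-l_j$ of $\OO_0$ with $\kappa(k)\le j<\kappa(k+1)$. These blocks, some possibly empty, partition the gaps of $\OO_0$. Let $v$ be the value of $P_{k+1}-P_k$, and let $v_j$ be the values in its block. Each difference $l_{j+1}-l_j$ is within $1$ of $Lv_j$, and the block has at most $2m$ members. The sum of these differences is $l_{\kappa(k+1)}-l_{\kappa(k)}$, which is within $2$ of $Lv$. Hence
\[L\,\Bigl|v-\sum_jv_j\Bigr|\le2m+2<L,\]
and so $v=\sum_jv_j$.

If $v=0$, the block contains no positive value. If $v>0$, it contains at least two, because the positive values are all distinct. By (S2), $v$ then belongs to $T$, and the positive values in its block are one element of $A$ and one of $B$. Every element of $A\cup B\cup T$ is the value of exactly one gap, so these triples form a solution.
\end{proof}

\section{Pure ordered complexes}

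Can the difficulty be removed by enlarging the class of complexes? The answer is no once the class contains $\UU$.

\begin{theorem}\label{thm:pure}
Let $\CC$ be any class of pure simplicial complexes that contains the underlying complex of every member of $\UU$. It is NP-hard to decide whether a sequence is the $f$-vector of a member of $\CC$. In particular, recognizing $f$-vectors of pure complexes is NP-hard.
\end{theorem}

The proof has three steps. We pass from the sum system to an edge labeling of a complete graph, then to a pure complex with few facets, and finally to a member of $\UU$.

\subsection{Edge labelings}

Put $\nu=m+3$ and $E=\binom\nu2$.

\begin{lemma}\label{lem:labels}
One can compute integers $\lambda_1,\dots,\lambda_E$ and $\tau$, of absolute value polynomial in $\sigma$, with $2\sum_e\lambda_e=\nu\tau$ and the following property. The sum system has a solution if and only if the $\lambda_e$ can be assigned bijectively to the edges of $K_\nu$ so that the labels at every vertex sum to $\tau$.
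\end{lemma}

\begin{proof}
We first use labels in $\Zz^4$, with target $\tau=(2,2,2,0)$. The labels of \defterm{kinds} $1$, $2$ and $3$ are
\[(2,0,0,2a)\quad(a\in A),\qquad(0,2,0,2b)\quad(b\in B),\qquad(0,0,2,-2t)\quad(t\in T).\]
Let $\rho_i$ be the sum of the labels of kind $i$. For $\{i,j,k\}=\{1,2,3\}$, define a \defterm{special} label $\eta_i=(\tau+\rho_i-\rho_j-\rho_k)/2$. The remaining $\binom m2$ labels are zero. By (S1) we have $\rho_1+\rho_2+\rho_3=m\tau$, so the sum of all labels is $\nu\tau/2$.

Given a solution, take vertices $u_1,u_2,u_3$ and one vertex for each triple. Join the vertex of a triple to $u_i$ by its label of kind $i$. Label $u_ju_k$ by $\eta_i$, and label all other edges by zero. Since $\rho_i+\eta_j+\eta_k=\tau$, every vertex sum is $\tau$.

Conversely, take any labeling with all vertex sums $\tau$. The $i$th coordinate of $\eta_i$ is $m+1>2$, and every nonspecial label has nonnegative first three coordinates. So no vertex meets exactly one special edge, and the three special edges form a triangle. At the vertex meeting $\eta_j$ and $\eta_k$, the other labels sum to $\rho_i$. This vertex therefore meets all $m$ edges of kind $i$, and their other ends lie outside the triangle. Each of the $m$ outside vertices meets exactly one edge of each kind. The fourth coordinate of its sum gives $a+b=t$, and we obtain a solution.

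Finally, replace each vector $(v_1,v_2,v_3,v_4)$ by $v_1K^3+v_2K^2+v_3K+v_4$. Here $K$ exceeds twice the sum of the absolute values of all coordinates of all labels and of $\tau$. This does not change which collections of labels sum to $\tau$.
\end{proof}

\subsection{Complexes with few facets}

Let $\Lambda=\max_e|\lambda_e|$, and put
\[W=4E\Lambda+1,\qquad w_e=W+\lambda_e,\qquad k=(\nu-1)W+\tau,\qquad n_0=\sum_ew_e=\frac{\nu k}2.\]
Note that $k\ge(\nu-1)(W-\Lambda)>W+\Lambda+2$. Define $g_0,\dots,g_k$ by
\begin{equation}\label{eq:g}
\sum_jg_j(s-1)^j=\nu s^k-\sum_es^{w_e}+E-\nu+1.
\end{equation}
Then $g_0=1$, $g_1=n_0$, $g_2\ge0$, and $g_j=\nu\binom kj$ for $j>W+\Lambda$.

\begin{proposition}\label{prop:few}
The sequence $(g_0,\dots,g_k)$ is the $f$-vector of a pure complex if and only if the sum system has a solution.
\end{proposition}

\begin{proof}
For a complex with facets $F_1,\dots,F_\nu$, inclusion--exclusion gives
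\begin{equation}\label{eq:IE}
\sum_jf_j(s-1)^j=\sum_{\0\ne I\subseteq\{1,\dots,\nu\}}(-1)^{|I|-1}s^{|\bigcap_{i\in I}F_i|}.
\end{equation}
Given a labeling as in Lemma~\ref{lem:labels}, attach to the edges $e$ of $K_\nu$ disjoint sets of sizes $w_e$. Let $F_i$ be the union of the sets attached to the edges at $i$. Each $F_i$ has size $k$, and triple intersections are empty. Hence \eqref{eq:IE} equals \eqref{eq:g}.

Conversely, a pure complex with $f$-vector $g$ has $n_0$ vertices and $\nu$ facets $F_i$ of size $k$. Since $g_j=\nu\binom kj$ for $j=W+\Lambda+1$, any two facets share at most $W+\Lambda$ vertices. We now use the double count behind the inequalities of Johnson and Corr\'adi, which is nearly tight here.

Let $\delta(v)$ be the number of facets containing the vertex $v$, so that $\sum_v\delta(v)=2n_0$. Then
\begin{equation}\label{eq:pairs}
\sum_{i<j}|F_i\cap F_j|=\sum_v\binom{\delta(v)}2=n_0+\xi,\qquad\text{where }\xi=\sum_v\binom{\delta(v)-1}2.
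\end{equation}
The left-hand side is at most $E(W+\Lambda)$, while $n_0\ge E(W-\Lambda)$. Hence $\xi\le2E\Lambda$, and an intersection of three or more facets has at most $2E\Lambda$ vertices. On the other hand, every intersection of two facets has size at least
\[n_0-(E-1)(W+\Lambda)\ge W-2E\Lambda>2E\Lambda.\]
So the terms of \eqref{eq:IE} coming from pairs of facets cannot cancel against any others.

Compare \eqref{eq:IE} with \eqref{eq:g} in degrees strictly between $2E\Lambda$ and $k$. We find that the numbers $|F_i\cap F_j|$ are the $w_e$ in some order. Now \eqref{eq:pairs} gives $\xi=0$, so $\delta(v)\le2$ for all $v$. The average of $\delta$ is $2$, so every vertex lies in exactly two facets. Thus $\sum_{j\ne i}|F_i\cap F_j|=k$ for every $i$. Labeling the edge $ij$ by $|F_i\cap F_j|-W$ makes every vertex sum $\tau$, and Lemma~\ref{lem:labels} gives a solution.
\end{proof}

\subsection{Passing to the universal Hopf class}

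Put $n=n_0^4$, and define
\begin{equation}\label{eq:lift}
f_0=1,\qquad f_j=\binom nj+g_{j-1}\quad\text{for }1\le j\le k+1.
\end{equation}
The binary length of this sequence is polynomial in $\sigma$.

\begin{proposition}\label{prop:lift}
If $g$ is the $f$-vector of a pure complex, then \eqref{eq:lift} is the $f$-vector of a member of $\UU$. If \eqref{eq:lift} is the $f$-vector of a pure complex, then so is $g$.
\end{proposition}

\begin{proof}
Let $J$ be a linearly ordered set, let $0\le j\le|J|$, and let $v$ be a new last vertex. Let $\Gamma$ be either void or a pure complex on $J$ with facets of size $j-1$. Then
\[\Sigma(J,j,\Gamma)=\{G\subseteq J:\ |G|\le j\}\cup\{G\cup\{v\}:\ G\in\Gamma\}\]
is pure. Its restriction to a nonempty proper initial segment $S$ is a uniform matroid complex. Its contraction by $S$ is $\{\0\}$ if $|S|\ge j$, and is $\Sigma(J\setminus S,\,j-|S|,\,\link_\Gamma S)$ otherwise. By induction on $|J|$, all these complexes are order-decomposable. Taking $|J|=n$, $j=k+1$ and $\Gamma$ with $f$-vector $g$ proves the first claim.

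Now let $\Sigma$ be any pure complex with $f$-vector \eqref{eq:lift}. It has $n+1$ vertices, and exactly $c=n-n_0$ pairs of them are nonedges. We first show that the nonedges have a common vertex. Let $\pi$ be the number of pairs of nonedges that meet. At least $c(n-1)-\pi$ triples of vertices contain a nonedge. The number of triples that are not faces is $\binom n2-g_2\le\binom n2$. So the number of disjoint pairs of nonedges is
\[\binom c2-\pi\le\binom c2-c(n-1)+\binom n2=\binom{n_0}2.\]
Since $c\ge n_0^2+4$, there are four nonedges that each meet every nonedge. Four pairwise intersecting pairs have a common vertex $v$, and any pair meeting all four contains $v$. Thus $v$ lies in every nonedge. Its link $\Gamma$ is a pure complex with exactly $n_0$ vertices and with facets of size $k$.

Let $a_j$ be the number of $j$-sets of vertices that avoid $v$ and are not faces of $\Sigma$. Then
\begin{equation}\label{eq:link}
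f_{j-1}(\Gamma)=g_{j-1}+a_j\qquad\text{for }1\le j\le k+1.
\end{equation}
Counting inclusions gives
\[(n-k)a_k\le(k+1)a_{k+1}\le(k+1)f_k(\Gamma),\qquad kf_k(\Gamma)\le n_0f_{k-1}(\Gamma)=n_0(\nu k+a_k).\]
If $a_k\ge1$, these inequalities imply $n-k\le(k+1)(\nu+1)n_0\le n_0^3$, which is false. So $a_k=0$, and hence $a_j=0$ for all $j\le k$. By \eqref{eq:link}, $f_j(\Gamma)=g_j$ for $j<k$.

In particular, $(k-1)f_{k-1}(\Gamma)=\nu k(k-1)=2f_{k-2}(\Gamma)$. Each face of $\Gamma$ of size $k-2$ lies in at least two faces of size $k-1$, and in at least three if it lies in more than one facet. The equality therefore forces each such face to lie in exactly one facet. Hence $f_k(\Gamma)=f_{k-2}(\Gamma)/\binom k2=\nu$, and $\Gamma$ has $f$-vector $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
By Propositions~\ref{prop:few} and~\ref{prop:lift}, the sequence \eqref{eq:lift} is the $f$-vector of a member of $\UU$ if the sum system has a solution. Otherwise it is not the $f$-vector of any pure complex. Now apply Proposition~\ref{prop:sum}.
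\end{proof}

\begin{thebibliography}{BMMNZ12}

\bibitem[Bj\"o92]{Bjorner} A.~Bj\"orner, The homology and shellability of matroids and geometric lattices, in \emph{Matroid Applications}, Cambridge Univ. Press, 1992, 226--283.

\bibitem[BMMNZ12]{BMMNZ} M.~Boij, J.~Migliore, R.~Mir\'o-Roig, U.~Nagel and F.~Zanello, On the shape of a pure $O$-sequence, \emph{Mem. Amer. Math. Soc.} 218 (2012), no.~1024.

\bibitem[BO92]{BO} T.~Brylawski and J.~Oxley, The Tutte polynomial and its applications, in \emph{Matroid Applications}, Cambridge Univ. Press, 1992, 123--225.

\bibitem[CMS20a]{CMS} F.~Castillo, J.~L.~Martin and J.~A.~Samper, Hopf monoids of ordered simplicial complexes, extended abstract, arXiv, April 2020.

\bibitem[CMS20b]{CMSfull} F.~Castillo, J.~L.~Martin and J.~A.~Samper, Hopf monoids of ordered simplicial complexes, arXiv:2011.14955.

\bibitem[Col84]{Colbourn} C.~J.~Colbourn, The complexity of completing partial Latin squares, \emph{Discrete Appl. Math.} 8 (1984), 25--30.

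\bibitem[CKK14]{CKK} C.~J.~Colbourn, M.~S.~Keranen and D.~L.~Kreher, $f$-vectors of pure complexes and pure multicomplexes of rank three, \emph{Discrete Math.} 320 (2014), 26--39.

\bibitem[CKV12]{CKV} A.~Constantinescu, T.~Kahle and M.~Varbaro, Generic and special constructions of pure $O$-sequences, arXiv:1212.3426.

\bibitem[CV12]{CV} A.~Constantinescu and M.~Varbaro, $h$-vectors of matroid complexes, arXiv:1212.3226.

\bibitem[DKK11]{DKK} J.~De Loera, Y.~Kemper and S.~Klee, $h$-vectors of small matroid complexes, arXiv:1106.2576.

\bibitem[HWW08]{HWW} H.~Hulett, T.~G.~Will and G.~J.~Woeginger, Multigraph realizations of degree sequences: maximization is easy, minimization is hard, \emph{Oper. Res. Lett.} 36 (2008), 594--596.

\bibitem[Kal02]{Kalai} G.~Kalai, Algebraic shifting, in \emph{Computational Commutative Algebra and Combinatorics}, Adv. Stud. Pure Math. 33, 2002, 121--163.

\bibitem[MNZ12]{MNZ} J.~Migliore, U.~Nagel and F.~Zanello, Pure $O$-sequences: known results, applications, and open problems, arXiv:1204.5247.

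\bibitem[Nev20]{Nevo} E.~Nevo, Complexity yardsticks for $f$-vectors of polytopes and spheres, \emph{Discrete Comput. Geom.} 64 (2020), 347--354.

\bibitem[Oh26]{Oh} S.~Oh, Relaxed coparking functions and Stanley's conjecture for matroid $h$-vectors, arXiv:2609.17446.

\bibitem[PZ15]{PZ} A.~Pastine and F.~Zanello, Two unfortunate properties of pure $f$-vectors, \emph{Proc. Amer. Math. Soc.} 143 (2015), 955--964.

\bibitem[Sta77]{Stanley} R.~P.~Stanley, Cohen--Macaulay complexes, in \emph{Higher Combinatorics}, Reidel, 1977, 51--62.

\bibitem[Wil76]{Wilf} H.~S.~Wilf, Which polynomials are chromatic?, in \emph{Colloquio Internazionale sulle Teorie Combinatorie (Roma, 1973)}, Accad. Naz. Lincei, 1976, 247--256.

\bibitem[Zie95]{Ziegler} G.~M.~Ziegler, \emph{Lectures on Polytopes}, Springer, 1995.

\end{thebibliography}

\end{document}
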